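\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\epsilon}
\newcommand{\tv}[1]{\left\|#1\right\|_{TV}}

\begin{document}

\title{A Short Proof of the Secure Cascade\\ Channel Synthesis Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three nodes on a line are to produce correlated i.i.d.\ sequences, the first of which is supplied by nature, using messages that reveal almost nothing about those sequences. Satpathy and Cuff determined the rates of communication and common randomness at which this is possible. We give a short, self-contained proof of their theorem, cardinality bounds included. The achievability proof uses neither a soft-covering lemma nor typical sets. Arrange the codewords in a table, with a row for each value of the common randomness and a column for each message. Normalizing likelihoods along rows gives the code, while normalizing along columns gives a distribution with exact synthesis and perfect secrecy. One application of Jensen's inequality to the harmonic mean of these two distributions shows that they are close, and produces all three rate constraints. The argument covers cascades of any length.
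\end{abstract}

\section{Introduction}

This paper concerns channel synthesis, or strong coordination \cite{coord,DCS}, in which separated nodes imitate a memoryless channel up to a small error in total variation. For two nodes, the tradeoff between communication and common randomness is due to Cuff \cite{DCS} and Bennett et al.\ \cite{reverse}. Satpathy and Cuff \cite{SC} found the tradeoff for a cascade of nodes whose messages must be nearly independent of the synthesized sequences. Cuff \cite{casc} applied their result to secure source coding. Our purpose is to prove it more simply.

The achievability proof in \cite{SC} quotes two approximation theorems. One is the soft-covering lemma, which goes back to Wyner \cite{Wyner} and Han and Verd\'u \cite{HV}. The other is its extension to superposition codebooks by Gohari and Anantharam \cite{GA}. The first shows that an idealized distribution is nearly secure, the second shows that a code nearly realizes that distribution, and the two estimates are then joined. Later work on related problems has a similar design. Vellambi, Kliewer and Bloch \cite{VKB} stack several resolvability codes on a line network, and \AA hlgren and G\"unl\"u \cite{AG} combine random binning with soft covering. Short proofs of soft covering itself, by way of relative entropy, were given by Hayashi \cite{Hayashi} and Hou and Kramer \cite{HK}.

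We do not establish either approximation. Instead, we compare the distribution $P$ induced by the code directly with a distribution $\tilde P$ that meets the requirements exactly. The two have the forms $\Upsilon/A$ and $\Upsilon/B$, where $A$ is an average of likelihood ratios over a row of the codebook and $B$ is an average over a column. Their harmonic mean, which controls their distance, is therefore $2\Upsilon/(A+B)$. This is convex in $A+B$, so all we need to know about the random codebook is a conditional mean of $A+B$.

Several ingredients are borrowed. The code is the superposition code with likelihood encoder of \cite{SC}, and the auxiliary variables in our converse are also from there. The device of conditioning on one codeword and applying Jensen's inequality to the denominator of a likelihood encoder is due to Yassaee, Aref and Gohari \cite{YAG}, who used it to bound error probabilities. Yassaee \cite{fidelity} later used Jensen's inequality with fidelity to approximate distributions. These two papers are the closest to ours in method. What we add is the comparison of the row and column normalizations through their harmonic mean, which settles synthesis and secrecy in one step.

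The theorem is stated in section II and proved in sections III and IV. Besides elementary properties of entropy and total variation, we take for granted only the inequalities of Cauchy--Schwarz, Jensen and Fano, and the weak law of large numbers.

\section{Main Result}

\subsection{Notation}

All alphabets are finite and logarithms are binary. We write $[t]=\{1,\ldots,\lfloor t\rfloor\}$, $X^n=(X_1,\ldots,X_n)$, and $X-U-Y$ for a Markov chain. The $n$-fold product of a distribution $Q$ is $Q^n$, and $\tv{P-Q}=\frac12\sum|P-Q|$. Subscripts are dropped when the arguments identify them, as in $Q(x|u)$. Throughout,
\[
W=(X,Y,Z),\qquad w=(x,y,z),\qquad d=|\mathcal X||\mathcal Y||\mathcal Z|.
\]

\subsection{Problem-Specific Definitions}

Fix a target distribution $Q_W=Q_XQ_{YZ|X}$.

\begin{definition}
A \emph{code} of blocklength $n$ and rates $(R_0,R_1,R_2)$ operates as follows. All nodes know a key $K$, which is uniform on $[2^{nR_0}]$ and independent of the source $X^n\sim Q_X^n$. Node 1 generates $M_1\in[2^{nR_1}]$ from $(X^n,K)$. Node 2 generates $M_2\in[2^{nR_2}]$ from $(M_1,K)$, and then $Y^n$ from $(M_1,M_2,K)$. Node 3 generates $Z^n$ from $(M_2,K)$. Each of these four steps may use its own independent randomness. With $M=(M_1,M_2)$, the \emph{error} of the code is
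\begin{equation}
\tv{P_{W^nM}-Q_W^nP_M},
\end{equation}
where $P$ is the induced distribution.
\end{definition}

\begin{definition}
A rate triple is \emph{achievable} if there are codes with these rates, one for each $n$, whose errors tend to zero. The closure of the set of achievable triples is denoted by $\C$.
\end{definition}

\subsection{Main Result}

Let $D$ be the set of distributions $P_{WUV}$ with $P_W=Q_W$ that satisfy
\begin{gather}
X-(U,V)-Y,\qquad (X,Y,U)-V-Z,\label{markov}\\
|\V|\le d+3,\qquad |\U|\le d|\V|+3.\label{card}
\end{gather}
Let $D'$ consist of the members of $D$ with $H(V|U)=0$. Define $\s_D$ as the set of triples for which
\begin{equation}
R_0\ge I(W;U,V),\qquad R_1\ge I(X;U,V),\qquad R_2\ge I(X;V)\label{rates}
\end{equation}
hold for some member of $D$, and define $\s_{D'}$ in the same way.

\begin{theorem}[Satpathy and Cuff \cite{SC}]\label{thm}
$\C=\s_D=\s_{D'}$.
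\end{theorem}

Since $\s_{D'}\subseteq\s_D$, it suffices to show $\s_D\subseteq\C$ (section III) and $\C\subseteq\s_{D'}$ (section IV).

\subsection{Remarks}

The two chains in \eqref{markov} together are equivalent to $P(w|u,v)=P(x|u,v)P(y|u,v)P(z|v)$. We call a distribution \emph{layered} if it satisfies \eqref{markov} and $V=f(U)$ for some function $f$. Equivalently,
\begin{equation}
P(w,u,v)=P(u)\,1_{\{v=f(u)\}}\,P(x|u)\,P(y|u)\,P(z|v).\label{layer}
\end{equation}
For a layered distribution, \eqref{rates} reads
\begin{equation}
R_0\ge I(W;U),\qquad R_1\ge I(X;U),\qquad R_2\ge I(X;V).\label{rates2}
\end{equation}
Renaming $(U,V)$ as $U$ makes any member of $D$ layered and leaves its rate bounds unchanged. It may violate \eqref{card}, but the achievability proof does not use \eqref{card}. Thus both halves of the proof deal only with layered distributions.

\subsection{Arbitrarily Long Cascades}

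Suppose there are $h\ge2$ links. Link $i$ carries $M_i$ at rate $R_i$. The node at its end generates $M_{i+1}$ from $(M_i,K)$, and then $Y_i^n$ from $(M_i,M_{i+1},K)$, where $M_{h+1}$ is constant. Let $W=(X,Y_1,\ldots,Y_h)$, with alphabet size $d$, and $M=(M_1,\ldots,M_h)$. The rate region is then the union of the sets
\begin{equation}
R_0\ge I(W;U_1),\qquad R_i\ge I(X;U_i)\quad(1\le i\le h)\label{long}
\end{equation}
over distributions with $P_W=Q_W$ in which each $U_{i+1}$ is a function of $U_i$, and
\begin{equation}
P(w|u_1)=P(x|u_1)\prod_{i=1}^hP(y_i|u_i),\qquad |\U_i|\le d|\U_{i+1}|+i+1.\label{longlayer}
\end{equation}
Here $U_{h+1}$ is constant. This is the region of \cite[section II-F]{SC}. The appendix gives the changes needed to prove it.

\section{Achievability Proof of Theorem 1}

We first construct a code of blocklength one for an arbitrary layered distribution. The theorem follows by taking that distribution to be a product.

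\begin{lemma}\label{oneshot}
Let $Q_{WUV}$ be layered, and let $N_0,N_1,N_2$ be positive integers with $N_2$ dividing $N_1$. On the support of $Q$, define
\begin{equation}
\Delta(w,u)=\frac{Q(w|u)}{N_0\,Q(w)}+\frac{Q(x|u)}{N_1\,Q(x)}+\frac{Q(x|v)}{N_2\,Q(x)},\qquad v=f(u).\label{delta}
\end{equation}
There is a code of blocklength one for $Q_W$, in which $K,M_1,M_2$ have alphabets of sizes $N_0,N_1,N_2$, with error at most
\[
2\sqrt{\E_Q\frac{\Delta}{2+\Delta}}.
\]
\end{lemma}

\subsection{A Total Variation Property}

For any two distributions $P$ and $\tilde P$, Cauchy--Schwarz gives the classical bound \cite{LeCam}
\begin{equation}
\tv{P-\tilde P}^2\le\frac14\sum(P+\tilde P)\cdot\sum\frac{(P-\tilde P)^2}{P+\tilde P}=1-\sum\frac{2P\tilde P}{P+\tilde P}.\label{lecam}
\end{equation}
The sums run over points where $P+\tilde P>0$, and the equality uses $(P-\tilde P)^2=(P+\tilde P)^2-4P\tilde P$.

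\subsection{Construction of the Two Distributions}

The codebook is a table with rows $k\in[N_0]$ and columns $m=(j,l)\in[N_2]\times[N_1/N_2]$. Draw $V_{kj}\sim Q_V$ independently for all $k,j$. Given these, draw the entries $U_{km}\sim Q_{U|V}(\cdot|V_{kj})$ independently. For a fixed table, and for $Q(x)>0$ and $Q(w)>0$ respectively, define the row and column averages
\begin{equation}
A(x,k)=\frac1{N_1}\sum_{m'}\frac{Q(x|U_{km'})}{Q(x)},\qquad
B(w,m)=\frac1{N_0}\sum_{k'}\frac{Q(w|U_{k'm})}{Q(w)}.
\end{equation}
Also put $\Upsilon(w,k,m)=Q(w|U_{km})/(N_0N_1)$. We describe two distributions of $(w,k,m)$. In each, an index is chosen with probability proportional to given weights, or arbitrarily if all the weights vanish.

\emph{The code $P$.} Node 1 sees $(x,k)$ and chooses a column $m=(j,l)$ with weight $Q(x|U_{km})$. It sends $M_1=m$. Node 2 forwards $M_2=j$ and draws $y$ from $Q(y|U_{km})$. Node 3 draws $z$ from $Q(z|V_{kj})$. As $M_1$ determines $M_2$, we identify $M$ with the column. Wherever $\Upsilon>0$, both $A$ and $B$ are positive, and \eqref{layer} gives
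\begin{equation}
P(w,k,m)=\frac{Q(x)}{N_0}\cdot\frac{Q(x|U_{km})}{N_1Q(x)A(x,k)}\cdot Q(y|U_{km})\,Q(z|V_{kj})=\frac{\Upsilon}{A}.\label{P}
\end{equation}

\emph{The comparison $\tilde P$.} Draw $w$ from $Q_W$ and, independently, a uniform column $m$. Then choose a row $k$ with weight $Q(w|U_{km})$. Wherever $\Upsilon>0$,
\begin{equation}
\tilde P(w,k,m)=\frac{Q(w)}{N_1}\cdot\frac{Q(w|U_{km})}{N_0Q(w)B(w,m)}=\frac{\Upsilon}{B}.\label{Pt}
\end{equation}
By construction $\tilde P_{WM}=Q_W\tilde P_M$. The error of the code therefore satisfies
\begin{equation}
\tv{P_{WM}-Q_WP_M}\le\tv{P_{WM}-\tilde P_{WM}}+\tv{\tilde P_M-P_M}\le2\tv{P-\tilde P}.\label{err}
\end{equation}

\subsection{Total Variation Analysis}

Fix a cell $(k,m)$, with $m=(j,l)$, and a pair $(w,u)$ with $Q(w,u)>0$. Condition on $U_{km}=u$, which forces $V_{kj}=v=f(u)$. The other entries of row $k$ with the same $j$ then have distribution $Q_{U|V=v}$. There are fewer than $N_1/N_2$ of them, and the likelihood ratio of each has mean $Q(x|v)/Q(x)$. All remaining entries of row $k$ and column $m$ still have distribution $Q_U$, so their likelihood ratios have mean one. Including the cell itself, we obtain
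\begin{equation}
\E[A\,|\,U_{km}=u]\le1+\frac{Q(x|u)}{N_1Q(x)}+\frac{Q(x|v)}{N_2Q(x)},\qquad
\E[B\,|\,U_{km}=u]\le1+\frac{Q(w|u)}{N_0Q(w)}.\label{means}
\end{equation}
The right-hand sides add up to $2+\Delta(w,u)$. Averaging over the table,
\begin{align}
1-\E\tv{P-\tilde P}^2
&\ge\E\sum_{w,k,m:\,\Upsilon>0}\frac{2\Upsilon}{A+B}\label{s1}\\
&=\frac1{N_0N_1}\sum_{k,m}\ \sum_{w,u:\,Q(w,u)>0}Q(w,u)\,\E\left[\frac2{A+B}\,\Big|\,U_{km}=u\right]\label{s2}\\
&\ge\E_Q\frac2{2+\Delta}.\label{s3}
\end{align}
Step \eqref{s1} substitutes \eqref{P} and \eqref{Pt} into \eqref{lecam} and discards the nonnegative terms with $\Upsilon=0$. Step \eqref{s2} conditions on $U_{km}\sim Q_U$. Step \eqref{s3} is Jensen's inequality for $t\mapsto2/t$, followed by \eqref{means}. Hence some table has $\tv{P-\tilde P}^2\le\E_Q[\Delta/(2+\Delta)]$, and \eqref{err} proves Lemma \ref{oneshot}.

Now let $Q_{WUV}$ be layered and let the rates satisfy \eqref{rates2} strictly. We may assume $R_2\le R_1$: otherwise lower $R_2$ to $R_1$, which still exceeds $I(X;V)$. Apply Lemma \ref{oneshot} to the layered distribution $Q_{WUV}^n$ with
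\[
N_0=\lfloor2^{nR_0}\rfloor,\qquad N_2=\lfloor2^{nR_2}\rfloor,\qquad N_1=N_2\lfloor2^{n(R_1-R_2)}\rfloor\le2^{nR_1}.
\]
By the weak law of large numbers, $\frac1n\log$ of the three terms of \eqref{delta} converge in probability to
\[
I(W;U)-R_0,\qquad I(X;U)-R_1,\qquad I(X;V)-R_2.
\]
All three limits are negative, so $\Delta\to0$ in probability. Since $\Delta/(2+\Delta)\le1$, the error tends to zero. Taking the closure gives $\s_D\subseteq\C$.\qed

\subsection{Comment on Achievability}

The function $\Upsilon$ is the idealized distribution of \cite{SC}. Here it is only a common numerator, and no distance to it is estimated. One could instead make the proof in \cite{SC} self-contained by deriving its two soft-covering lemmas as in \cite{HK}. That route takes two relative entropy estimates, a typicality or exponent argument to control the unbounded logarithm in each, Pinsker's inequality, and the passage from $\Upsilon$ to the code. All of this is replaced by \eqref{lecam} and \eqref{means}--\eqref{s3}.

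\section{Converse Proof of Theorem 1}

Let $(R_0,R_1,R_2)\in\C$ and $\e>0$. By the definition of $\C$, there is a code with blocklength $n\ge1/\e$, rates at most $R_i+\e$, and error at most $\e$. We write $H_Q$ for entropy under the target distribution.

\subsection{Entropy Bound}

For each value $m$ of $M$, couple $P_{W^n|M=m}$ with $Q_W^n$ so that the probability of disagreement equals their total variation distance. This yields $\tilde W^n\sim Q_W^n$, independent of $M$, with $\Pr\{\tilde W^n\ne W^n\}\le\e$. Fano's inequality gives $H(\tilde W^n|W^n)\le1+n\e\log d\le n\e\log(2d)$, and so
\begin{equation}
H(W^n|M)\ge H(\tilde W^n|M)-H(\tilde W^n|W^n)\ge nH_Q(W)-n\e\log(2d).\label{fano}
\end{equation}

\subsection{Approximate Rate Region}

Let $T$ be uniform on $[n]$ and independent of everything else, and set
\[
V=(M_2,K,T),\qquad U=(M_1,M_2,K,T).
\]
Given $(M,K)$, the sequences $X^n,Y^n,Z^n$ are independent, and the distribution of $Z^n$ depends only on $(M_2,K)$. Hence $(W_T,U,V)$ is layered. The coupling shows that
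\begin{equation}
\tv{P_{W_T}-Q_W}\le\Pr\{W_T\ne\tilde W_T\}\le\e.\label{marg}
\end{equation}
By subadditivity, $H(X^n|M_2,K)\le nH(X_T|V)$, and the same holds for $X^n$ and $W^n$ given $(M,K)$, with $U$ in place of $V$. Using $H(X^n|K)=nH_Q(X)$, the chain $X^n-(M_1,K)-M_2$, and \eqref{fano}, we get
\begin{align}
R_2+\e&\ge\tfrac1nI(X^n;M_2|K)\ge H_Q(X)-H(X_T|V),\label{c2}\\
R_1+\e&\ge\tfrac1nI(X^n;M_1|K)=\tfrac1nI(X^n;M|K)\ge H_Q(X)-H(X_T|U),\label{c1}\\
R_0+\e&\ge\tfrac1nI(W^n;K|M)\ge H_Q(W)-H(W_T|U)-\e\log(2d).\label{c0}
\end{align}

The alphabets of $U$ and $V$ are reduced by the usual support argument \cite{CK}. Its linear-algebraic form is enough.

\begin{lemma}\label{support}
For every layered distribution there is a layered distribution with the same $P_W$, $H(X|V)$, $H(X|U)$ and $H(W|U)$, and with $|\V|\le d+3$ and $|\U|\le d|\V|+2$.
\end{lemma}

\begin{proof}
A nonnegative solution of $r$ linear equations can be thinned to one with at most $r$ nonzero entries. Indeed, while there are more, the homogeneous system has a nonzero solution supported on those entries, and adding a suitable multiple of it makes one entry vanish and keeps the rest nonnegative.

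First thin $P_V$, holding $P_{WU|V}$ fixed. Because $V$ is a function of $U$, the distribution $P_W$ and the three entropies are linear in $P_V$. Preserving them takes $d+3$ equations. Next thin $P_U$, holding $P_{WV|U}$ fixed. Preserving $P_{WV}$, $H(X|U)$ and $H(W|U)$ takes $d|\V|+2$ equations, and $P_{WV}$ determines $H(X|V)$. In both steps the total mass remains one, since $P_W$ is preserved, and we delete the letters of probability zero. Neither step alters $P_{WV|U=u}$ for a surviving $u$, so \eqref{layer} still holds.
\end{proof}

\subsection{The Limit $\e\to0$}

For each $\e=1,\frac12,\frac13,\ldots$, apply Lemma \ref{support} to $(W_T,U,V)$. Up to relabeling, there are finitely many possibilities for $(\U,\V,f)$. Pass to a subsequence on which this triple is constant and the factors $P_U,P_{X|U},P_{Y|U},P_{Z|V}$ in \eqref{layer} converge. The limit is layered and obeys \eqref{card}, and it has $P_W=Q_W$ by \eqref{marg}. It therefore belongs to $D'$. Entropy is continuous on a fixed alphabet, so \eqref{c2}--\eqref{c0} become \eqref{rates2} in the limit. Thus $\C\subseteq\s_{D'}$, and Theorem \ref{thm} is proved.\qed

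\section{Summary}

An encoder picks a column of the codebook, knowing the row and the source. Perfect secrecy is obtained by picking a row, knowing the column and all three sequences. These two experiments nearly agree when the three terms of \eqref{delta} are small, and each term accounts for one rate constraint in the theorem of Satpathy and Cuff. The converse takes one use of Fano's inequality, a support reduction and one convergent subsequence.

\section*{Appendix}

\emph{Proof for Arbitrarily Long Cascades (II-E):}

\emph{Achievability:} Let $Q$ be a distribution as in section II-E, with any finite alphabets. Take positive integers $L_1,\ldots,L_h$ and put $N_i=L_i\cdots L_h$. A column is now $m=(l_1,\ldots,l_h)$ with $l_i\in[L_i]$, and link $i$ carries the suffix $m_i=(l_i,\ldots,l_h)$. Independently in each row, and for $i=h,\ldots,1$, draw a codeword for every suffix $m_i$ from $Q_{U_i|U_{i+1}}$, given the codeword of $m_{i+1}$. The codewords with $i=1$ are the entries of the table. Node 1 acts as before, and the node that receives $m_i$ passes its codeword through $Q_{Y_i|U_i}$. By \eqref{longlayer}, equations \eqref{P}--\eqref{err} remain valid, with one output factor for each link in \eqref{P}.

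Condition on the entry in cell $(k,m)$ being $u_1$. This determines the codewords $u_2,\ldots,u_h$ of its suffixes. In row $k$, at most $N_1/N_i$ columns have $m_i$ as their longest common suffix with $m$, and their entries have distribution $Q_{U_1|U_i=u_i}$. Entries that share no suffix with $m$, or lie in other rows, have distribution $Q_{U_1}$. Hence \eqref{s1}--\eqref{s3} hold with
\[
\Delta=\frac{Q(w|u_1)}{N_0\,Q(w)}+\sum_{i=1}^h\frac{Q(x|u_i)}{N_i\,Q(x)}.
\]
If \eqref{long} holds strictly, it still does after each $R_i$, $i\ge1$, is lowered to $\min(R_1,\ldots,R_i)$. Apply the bound to $Q^n$ with $N_0=\lfloor2^{nR_0}\rfloor$ and $L_i=\lfloor2^{n(R_i-R_{i+1})}\rfloor$, where $R_{h+1}=0$. Again $\Delta\to0$ in probability, and the error tends to zero.

\emph{Converse:} Set $U_i=(M_i,\ldots,M_h,K,T)$. The factorization in \eqref{longlayer} holds because each $Y_i^n$ is generated from $(M_i,M_{i+1},K)$ with its own randomness. The bounds \eqref{fano}, \eqref{marg} and \eqref{c0} are unchanged, with $U=U_1$. The chain $X^n-(M_i,K)-(M_{i+1},\ldots,M_h)$ gives $R_i+\e\ge H_Q(X)-H(X_T|U_i)$, as in \eqref{c1}.

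Thin $P_{U_h},\ldots,P_{U_1}$ in this order, as in Lemma \ref{support}. At stage $i$, preserve $P_{WU_{i+1}}$, $H(W|U_1)$ and $H(X|U_j)$ for $j\le i$. These are $d|\U_{i+1}|+i+1$ linear equations in $P_{U_i}$, and $P_{WU_{i+1}}$ determines $H(X|U_j)$ for $j>i$. The limit is then taken as in section IV-C.

\begin{thebibliography}{99}

\bibitem{coord}
P.~Cuff, H.~H. Permuter, and T.~M. Cover, ``Coordination capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, pp.~4181--4206, 2010.

\bibitem{DCS}
P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, pp.~7071--7096, 2013.

\bibitem{reverse}
C.~H. Bennett, I.~Devetak, A.~W. Harrow, P.~W. Shor, and A.~Winter, ``The quantum reverse Shannon theorem and resource tradeoffs for simulating quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, pp.~2926--2959, 2014.

\bibitem{SC}
S.~Satpathy and P.~Cuff, ``Secure cascade channel synthesis,'' arXiv:1506.00194, 2015. Conference version in \emph{Proc. IEEE ISIT}, pp.~2955--2959, 2013.

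\bibitem{casc}
P.~Cuff, ``Secrecy in cascade networks,'' in \emph{Proc. IEEE ITW}, 2013. arXiv:1411.0060.

\bibitem{Wyner}
A.~D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp.~163--179, 1975.

\bibitem{HV}
T.~S. Han and S.~Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, pp.~752--772, 1993.

\bibitem{GA}
A.~Gohari and V.~Anantharam, ``Generating dependent random variables over networks,'' in \emph{Proc. IEEE ITW}, pp.~698--702, 2011.

\bibitem{VKB}
B.~N. Vellambi, J.~Kliewer, and M.~R. Bloch, ``Strong coordination over multi-hop line networks,'' arXiv:1602.09001, 2016.

\bibitem{AG}
G.~\AA hlgren and O.~G\"unl\"u, ``Secure rate-distortion-perception: A randomized distributed function computation approach for realism,'' arXiv:2604.20245, 2026.

\bibitem{Hayashi}
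M.~Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, pp.~1562--1575, 2006.

\bibitem{HK}
J.~Hou and G.~Kramer, ``Informational divergence approximations to product distributions,'' arXiv:1302.0215, 2013.

\bibitem{YAG}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' in \emph{Proc. IEEE ISIT}, 2013. arXiv:1303.0696.

\bibitem{fidelity}
M.~H. Yassaee, ``One-shot achievability via fidelity,'' in \emph{Proc. IEEE ISIT}, 2015.

\bibitem{LeCam}
L.~Le~Cam, \emph{Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

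\end{thebibliography}

\end{document}
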